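\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\x}{{\tt x}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Permutation Polynomials with Few Terms]{A Finiteness Theorem for Permutation Polynomials of Niho Type with Any Number of Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=\x^rh(\x^{q-1})$ be a permutation polynomial of $\F_{q^2}$ with $t$ terms. On the $(q+1)$st roots of unity, $f$ induces a rational function $R_0(\x^e)$, where $e$ is taken maximal. We prove that $\deg R_0\le 10^6t^5$ whenever the characteristic $p$ and the order $q$ are large relative to $\deg R_0$. The bound becomes $10^6t^2$ when $h$ is prime to its conjugate reciprocal. Thus, up to two elementary constructions, only finitely many exponent patterns with $t$ terms give permutations in infinitely many characteristics. For arbitrary $p$, large $q$, and tamely ramified $R_0$, we prove that $R_0$ can be written with exponents that are short linear combinations of powers of $p$.
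\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$. A polynomial over a finite field is a permutation polynomial (PP) of that field if it acts on it bijectively. Many of the known PPs with few terms are of {\em Niho type}, that is, they are PPs of $\F_{q^2}$ of the form $\x^rh(\x^{q-1})$.

Hou determined the PPs $a\x+b\x^q+\x^{2q-1}$, first for $a,b\in\F_q$ \cite{Hou1} and then for $a,b\in\F_{q^2}$ \cite{Hou2}. Zieve \cite{Zie} reduced the permutation property of any polynomial of Niho type to that of a rational function on the $(q+1)$st roots of unity. A large literature followed; Ding and Zieve \cite{DZ2} count more than one hundred papers. Typically one fixes the exponents, or a family of exponents, and looks for the coefficients; see \cite{BX,DZ2,LH,Woo} for trinomials and quadrinomials. Permutation rational functions of degree at most $4$ are classified in \cite{DZ1}, and this covers many of the small patterns. For binomials there are results in which the exponents vary more freely \cite{Fan1,HL,NPYY,TF}.

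These results leave open which exponents can occur at all. The known examples suggest an answer. Once monomial substitutions and $\F_q$-valued factors are removed, the families that exist in all large characteristics have small exponents, while the families with large exponents are built from powers of $p$. We know of no published theorem of this kind for an arbitrary number of terms.

In this paper we prove two such theorems, for every number $t$ of terms and for arbitrary coefficients. Theorem~A bounds the essential degree of a PP of Niho type in large characteristic by a polynomial in $t$. Theorem~B holds in every characteristic, under a tameness hypothesis, and shows that large exponents must come from powers of $p$. Both theorems require $q$ to be large enough for the Weil bound to apply.

The proof has two parts. First, a classification theorem of Guralnick, M\"uller and Saxl \cite{GMS}, which depends on the classification of finite simple groups, shows that the curve $R_0(x)=R_0(y)$ attached to a PP has a nondiagonal component of degree at most $24$ in each variable. Second, a rational function with few terms can have such a component only if its exponents are very special. This is Theorem~C.

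The closest earlier work on the second part is that of Zannier \cite{Zan} and of Fuchs and Zannier \cite{FZ}. In characteristic $0$, they bound the degree of the outer factor of a composite function with few terms, and we take from them the idea of treating the problem as a unit equation over a function field. Their bound leaves the inner factor free. We need to bound the whole degree, in characteristic $p$, using only one component of the curve. For this we adapt the Wronskian argument of Brownawell and Masser \cite{BM} and Voloch \cite{Vol}, using Hasse derivatives as in \cite{GV,HW,SV}. Sums of powers of $p$ are known to govern unit equations in characteristic $p$ \cite{DM}; we prove the explicit form that we need.

\section{Statements of Theorems A and B}\label{s2}

Throughout the paper,
\[
f=\x^rh(\x^{q-1}),\qquad r\ge1,\quad h\in\F_{q^2}[\x],\quad h(0)\ne0,
\]
and $t$ is the number of terms of $h$. Let $\mu_{q+1}=\{z\in\F_{q^2}:z^{q+1}=1\}$. A bar over a rational function means that its coefficients are raised to the $q$th power. Choose any integer $s\equiv r\pmod{q+1}$ and put
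\begin{equation}\label{2.1}
R=\frac{\x^s\,\bar h(1/\x)}{h(\x)}.
\end{equation}
Then $f(x)^{q-1}=R(x^{q-1})$ for all $x\in\F_{q^2}$ with $f(x)\ne0$. If $R$ is constant, $f$ is not a PP. We therefore assume that $R$ is nonconstant and write
\[
R=R_0(\x^e)\quad\text{with $e\ge1$ maximal},\qquad D=\deg R_0.
\]
We call $D$ the {\em essential degree}. For the trinomial of \cite{Hou1}, with $s=1$, we have $D\le3$. The number $D$ depends on the choice of $r,s,h$, and our theorems hold for every choice.

Since $e$ is maximal, $R_0$ is separable. It is {\em tame} if none of its ramification indices is divisible by $p$. Components of the curve $R_0(x)=R_0(y)$ in $\mathbb P^1\times\mathbb P^1$ are always taken over $\overline\F_q$. Since $\bar R_0(1/\x)=1/R_0(\x)$, they are permuted by
\begin{equation}\label{2.2}
(x,y)\longmapsto(x^{-q},y^{-q}).
\end{equation}
We call $R_0$ {\em exceptional} if the diagonal is the only component stable under \eqref{2.2}. Finally, we call $f$ {\em reduced} if $h$ is prime to $\x^{\deg h}\bar h(1/\x)$.

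\medskip
\noindent{\bf Theorem A.} {\em Assume that $p>1200D$ and $q>4D^4$. Then $f$ is a PP of $\F_{q^2}$ if and only if all of the following hold.
\begin{itemize}
\item[(i)] $\gcd(r,q-1)=\gcd(e,q+1)=1$, and $h$ has no root in $\mu_{q+1}$.
\item[(ii)] $R_0$ is exceptional.
\item[(iii)] $D\le10^6t^5$; moreover, $D\le10^6t^2$ if $f$ is reduced.
\end{itemize}}

\medskip
\noindent{\bf Theorem B.} {\em Let $p$ be any prime. Assume that $f$ is a PP of $\F_{q^2}$, that $q>4D^4$, and that $R_0$ is tame. Then there exist an integer $1\le\delta\le1200$ and powers $P_1<\dots<P_\rho$ of $p$, with $\rho<2t^2$, such that the following holds. The function $R_0$ is a quotient of two Laurent polynomials with at most $t$ terms each, all of whose exponents have the form
\begin{equation}\label{2.3}
\frac{c_1P_1+\dots+c_\rho P_\rho}{\delta},\qquad c_l\in\mathbb Z,\quad |c_l|\le10^6t^5.
\end{equation}
If $f$ is reduced, then $s/e$ has the form \eqref{2.3}, and so does $j/e$ for every exponent $j$ of $h$.}
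\medskip

Here and below, $1=p^0$ counts as a power of $p$. Conditions (i) and (ii) of Theorem~A are the standard criterion. The new assertion is that they force (iii).

Let $0=j_1<\dots<j_t$ be the exponents of $h$. We call $(s;j_1,\dots,j_t)$ the {\em pattern} of $f$ and $j_t+|s-j_t|$ its {\em height}. The pattern is {\em primitive} if $\gcd(s,j_1,\dots,j_t)=1$.

\begin{cor}\label{C2.1}
If a reduced PP with $t$ terms has a primitive pattern of height $d$, and $p>4d^4$, then $d\le10^6t^2$. In particular, for each $t$, only finitely many primitive patterns are realized by reduced PPs in infinitely many characteristics.
\end{cor}

\begin{cor}\label{C2.2}
Let $f$ be a PP satisfying the hypotheses of Theorem~A. Then there exist a binary form $F$ over $\F_{q^2}$ of degree at most $10^6t^5$ and a function $u:\F_{q^2}^*\to\F_q^*$ such that
\[
f(x)=u(x)\,F(x^e,x^{eq})\qquad\text{for all }x\in\F_{q^2}^*.
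\]
\end{cor}

\section{Proofs of Theorems A and B}\label{s3}

\subsection{Rational functions with few terms}\

\medskip
The main tool is the following theorem, which is proved in Section~\ref{s4}. For a Laurent polynomial $A$ and a set $I\subset\mathbb Z$, let $A_I$ be the sum of the terms of $A$ whose exponents lie in $I$.

\medskip
\noindent{\bf Theorem C.} {\em Let $k$ be an algebraically closed field of characteristic $p$. Let $A,B\in k[\x,\x^{-1}]$ have at most $t$ terms each, and let $E$ be the set of exponents occurring in $A$ or $B$. Assume that $T=A/B$ has degree $D\ge1$. Assume also that the curve $T(x)=T(y)$ has an irreducible component $C$ of bidegree $(m,m)$ on which no monomial $x^ay^b$ with $(a,b)\in\mathbb Z^2\setminus\{(0,0)\}$ is constant.
\begin{itemize}
\item[(i)] There exist an integer $1\le\delta\le2m^2$, powers $P_1<\dots<P_\rho$ of $p$ with $\rho<2t^2$, and a partition of $E$ with the following property. For each part $I$ we have $T=A_I/B_I$, and for all $a,a'\in I$ we have
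\[
\delta(a-a')=c_1P_1+\dots+c_\rho P_\rho,\qquad c_l\in\mathbb Z,\quad|c_l|\le64m^3t^5.
\]
\item[(ii)] If $p>(2m^2+1)D$, then $D\le64m^3t^5$.
\item[(iii)] If $p>(2m^2+1)D$ and $A,B$ are coprime polynomials, then $D\le32m^3t^2$.
\end{itemize}}

\subsection{Deduction of Theorems A and B}\label{s3.2}\

\medskip
In both theorems, $q>4D^4$ and $R_0$ is tame; in Theorem~A tameness follows from $p>D$. We will use Lemma~\ref{L3.1}, which is proved in the next subsection.

\medskip
$1^\circ$ We first recall the standard criterion. By \cite{Zie} (see also \cite[\S2.3]{DZ2}), $f$ is a PP of $\F_{q^2}$ if and only if $\gcd(r,q-1)=1$, $h$ has no root in $\mu_{q+1}$, and $R$ permutes $\mu_{q+1}$. The last condition means that $\gcd(e,q+1)=1$ and $R_0$ permutes $\mu_{q+1}$.

Choose $\sigma\in\F_{q^2}(\x)$ of degree one mapping $\mu_{q+1}$ onto $\mathbb P^1(\F_q)$. Then $\sigma(z^{-q})=\sigma(z)^q$ for all $z\in\mathbb P^1(\overline\F_q)$, and
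\[
\psi:=\sigma\circ R_0\circ\sigma^{-1}\in\F_q(\x).
\]
Hence $R_0$ is exceptional if and only if $\psi$ is exceptional in the usual sense: the diagonal is the only component of $\psi(x)=\psi(y)$ defined over $\F_q$. By \cite[Theorems~1 and 2]{GTZ}, a separable function in $\F_q(\x)$ of degree $D$, where $q>4D^4$, permutes $\mathbb P^1(\F_q)$ if and only if it is exceptional. Thus $f$ is a PP if and only if (i) and (ii) of Theorem~A hold.

From now on, assume that $f$ is a PP.

\medskip
$2^\circ$ We claim that $R_0=A/B$, where $A$ and $B$ have at most $t$ terms each. In the identity
\[
\x^s\bar h(1/\x)=R_0(\x^e)\,h(\x),
\]
compare the coefficients of $1$ with respect to the basis $1,\x,\dots,\x^{e-1}$ of $\F_{q^2}(\x)$ over $\F_{q^2}(\x^e)$. This gives $A(\x^e)=R_0(\x^e)B(\x^e)$, where $A(\x^e)$ and $B(\x^e)$ consist of the terms of $\x^s\bar h(1/\x)$ and of $h$ whose exponents are divisible by $e$. Since $h(0)\ne0$, we have $B\ne0$, and the claim follows.

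Suppose that $f$ is reduced. After multiplication by a common power of $\x$, the numerator and denominator in \eqref{2.1} are coprime polynomials. By the uniqueness of the representation in lowest terms, both are polynomials in $\x^e$. Therefore
\begin{equation}\label{3.1}
e=\gcd(s,j_1,\dots,j_t),\qquad eD=j_t+|s-j_t|.
\end{equation}
In this case we take $A$ and $B$ to be coprime polynomials. The numbers $s/e$ and $j_i/e$ are then differences of exponents occurring in $A$ or $B$.

If $D=1$, both theorems are now clear, with $\delta=\rho=P_1=1$. So assume $D\ge2$.

\medskip
$3^\circ$ We show that $R_0$ satisfies the hypothesis of Theorem~C with $m\le24$. Write $\psi=\psi_1\circ\varphi$ over $\F_q$, where $\varphi$ has degree at least $2$ and is indecomposable over $\F_q$. Then $\varphi$ is tame. It is also exceptional, because each component of $\varphi(x)=\varphi(y)$ is a component of $\psi(x)=\psi(y)$. By Lemma~\ref{L3.1}, the curve $R_0(x)=R_0(y)$ therefore has a nondiagonal component $C$ of bidegree $(m,m)$ with $m\le24$.

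Suppose that $x^ay^b$ is constant on $C$, where $(a,b)\ne(0,0)$. We may assume $\gcd(a,b)=1$. Since $x$ and $y$ have the same degree on $C$, we have $|a|=|b|=1$. So $C$ is given either by $y=cx$ with $c\ne1$, or by $xy=c$.

In the first case, $R_0(c\x)=R_0(\x)$. In the second case, the image of $C$ under \eqref{2.2} is the component $xy=c^{-q}$, which differs from $C$ since $R_0$ is exceptional. Then $R_0(c/\x)=R_0(\x)=R_0(c^{-q}/\x)$, so $R_0(c^{q+1}\x)=R_0(\x)$ with $c^{q+1}\ne1$. In both cases $R_0$ is invariant under multiplication of $\x$ by a root of unity of some order $e'>1$. Hence $R_0$ is a function of $\x^{e'}$, contrary to the maximality of $e$.

\medskip
$4^\circ$ Apply Theorem~C to $T=R_0$. Since
\[
2\cdot24^2+1<1200,\qquad 64\cdot24^3<10^6,
\]
parts (ii) and (iii) give condition (iii) of Theorem~A. For Theorem~B, choose a part $I$ and an element $a_0\in I$, and write $R_0=\x^{-a_0}A_I/(\x^{-a_0}B_I)$. By part (i), all exponents in this expression have the form \eqref{2.3}.

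If $f$ is reduced, then $A$ and $B$ are coprime, so $A_I=gA$ and $B_I=gB$ for some nonzero polynomial $g$. Comparing degrees shows that $g$ is constant. Hence $I=E$, and the last assertion of Theorem~B follows from $2^\circ$. This proves Theorems~A and B.

\medskip
Corollary~\ref{C2.1} follows at once. By \eqref{3.1} we have $D=d$. If $d>10^6t^2$, then $q\ge p>4d^4>1200d$, and Theorem~A gives a contradiction.

For Corollary~\ref{C2.2}, write $R_0=A^*/B^*$ in lowest terms over $\F_{q^2}$. The identity $\bar R_0(1/\x)=1/R_0(\x)$ gives $A^*=\lambda\x^D\bar B^*(1/\x)$ for some $\lambda\in\F_{q^2}^*$. Hence $B^*$ has no root in $\mu_{q+1}$, and evaluation at $1$ shows that $\lambda\in\mu_{q+1}$. Write $\lambda=\theta^{q-1}$ and put $F({\tt u},{\tt v})=\theta\,{\tt u}^DB^*({\tt v}/{\tt u})$. For $x\in\F_{q^2}^*$,
\[
F(x^e,x^{eq})^{q-1}=R_0(x^{e(q-1)})=f(x)^{q-1},
\]
so $f(x)/F(x^e,x^{eq})\in\F_q^*$.

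\subsection{A component of small degree}\

\begin{lem}\label{L3.1}
Let $\varphi\in\F_q(\x)$ be tame, exceptional, indecomposable over $\F_q$, and of degree $n\ge2$. Then the curve $\varphi(x)=\varphi(y)$ has a nondiagonal component of bidegree $(m,m)$ with $m\le24$.
\end{lem}

\begin{proof}
Let $\Gamma$ and $G$ be the arithmetic and geometric monodromy groups of $\varphi$, acting on the $n$ points of a generic fiber. Let $H$ be a point stabilizer in $G$. The components of the curve correspond to the orbits of $H$, and an orbit of length $m$ gives a component of bidegree $(m,m)$. By hypothesis, $\Gamma$ is primitive, $\Gamma/G$ is cyclic, and the diagonal is the only common orbit of $\Gamma$ and $G$ on pairs.

\medskip
$1^\circ$ We show that $\Gamma$ and $G$ are also the monodromy groups of a rational function over a number field. Choose a number field $M$ with a prime whose residue field is $\F_q$. Let $\widehat M$ be the completion, $\mathcal O$ its valuation ring, and $M^h$ the algebraic closure of $M$ in $\widehat M$. The branch points of $\varphi$ are the zeros of a squarefree binary form over $\F_q$. Lift this form to the ring of integers of $M$, and let $U\subset\mathbb P^1$ be the complement of the zeros of the lift.

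By Grothendieck's theory of tame covers \cite[Exp.~XIII, \S2]{SGA}, \cite{GM}, $\varphi$ lifts to a cover of $\mathbb P^1_{\mathcal O}$ by a smooth projective curve over $\mathcal O$, \'etale over $U$. This curve has special fiber $\mathbb P^1_{\F_q}$, so it is $\mathbb P^1_{\mathcal O}$. The specialization maps onto the arithmetic and geometric tame fundamental groups are surjective. Hence the generic fiber has monodromy groups $\Gamma$ and $G$.

The fields $M^h$ and $\widehat M$ have the same absolute Galois group. In characteristic $0$, the geometric fundamental group is unchanged by an extension of algebraically closed fields. So $U$ has the same finite \'etale covers over $M^h$ as over $\widehat M$, and our cover descends to $M^h$. Its source is a conic with a point over $\widehat M$, hence with a point over $M^h$. Over a sufficiently large number field $M'\subset M^h$, the cover is thus given by a function $\Phi\in M'(\x)$ with monodromy groups $\Gamma$ and $G$.

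\medskip
$2^\circ$ Since $\Gamma$ is primitive, $\Phi$ is indecomposable over $M'$. By Fried's criterion \cite[\S2.7]{GMS}, the other two properties of $(\Gamma,G)$ imply that $\Phi$ permutes the projective line over infinitely many residue fields of $M'$. The geometric monodromy groups of all such indecomposable functions are listed in \cite[Theorem~1.4]{GMS}. In the cases with Galois closure of genus $0$ or $1$, the list gives $|H|\in\{1,2,3,4,6\}$. In the remaining cases it gives
\[
(n,|H|)\in\{(9,8),\,(25,6),\,(25,12),\,(25,16),\,(28,18),\,(45,8),\,(121,48)\}.
\]
Orbit lengths divide $|H|$, so only the last pair needs comment. There the $120$ points other than the chosen one cannot all lie in orbits of length $48$. Hence one of these orbits has length at most $24$.
\end{proof}

\section{Proof of Theorem C}\label{s4}

\subsection{Linear relations among units}\

\medskip
Let $K$ be a function field of one variable and genus $g$ over $k$. Let $S$ be a finite set of at least two places of $K$, and put $\chi=2g-2+|S|$. Let $u_1,\dots,u_N\in K^*$ be $S$-units, that is, functions with no zeros or poles outside $S$.

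In this section $Q$ denotes a power of $p$ or the symbol $\infty$. We write $K^Q$ for the field of $Q$th powers, with $K^\infty=k$. Congruence modulo $\infty$ means equality. A {\em $Q$-circuit} is a minimal subfamily of $u_1,\dots,u_N$ that is linearly dependent over $K^Q$.

\begin{lem}\label{L4.1}
There exist powers $P_1<\dots<P_\rho$ of $p$, with $\rho<N$, that have the following property. Put $P_0=0$ and $P_{\rho+1}=\infty$. If $P_l<Q\le P_{l+1}$ and $u,u'$ belong to a common $Q$-circuit, then for every place $\mathfrak p$ there is an integer $\nu$ such that
\[
\ord_{\mathfrak p}(u/u')\equiv\nu\pmod Q,\qquad|\nu|\le\chi N^2P_l.
\]
\end{lem}

\begin{proof}
Let $\tau\in K$ be a separating element, and let $\partial^j=\partial_\tau^j$ be the $j$th Hasse derivative with respect to $\tau$. Call $j\ge0$ an {\em order} if the row $(\partial^ju_1,\dots,\partial^ju_N)$ is not in the $K$-span of the preceding rows. There are at most $N$ orders, and $0$ is one of them. We use three standard facts.
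\begin{itemize}
\item[(a)] If $\pi$ is another separating element, then $\partial_\tau^j-(d\pi/d\tau)^j\partial_\pi^j$ is a $K$-linear combination of the $\partial_\pi^i$ with $i<j$ \cite[\S1]{SV}.
\item[(b)] The operators $\partial^j$ with $j<Q$ are $K^Q$-linear. Elements $v_1,\dots,v_n\in K$ are linearly independent over $K^Q$ if and only if the matrix $(\partial^jv_i)_{0\le j<Q,\,1\le i\le n}$ has rank $n$ \cite{GV}.
\item[(c)] If $j$ is an order and $\binom ji\not\equiv0\pmod p$, then $i$ is an order \cite[Corollary~1.9]{SV}.
\end{itemize}

\medskip
$1^\circ$ Let $P_1<\dots<P_\rho$ be the orders that are powers of $p$. We claim that every order $j<P_{l+1}$ satisfies
\begin{equation}\label{4.1}
j\le NP_l.
\end{equation}
Assume $j>0$, and let $cP$ be the leading term of the base $p$ expansion of $j$, where $1\le c<p$. By (c) and Lucas' theorem, $0,P,2P,\dots,cP$ are orders. Thus $P\le P_l$ and $c+1\le N$, and so $j<(c+1)P\le NP_l$.

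\medskip
$2^\circ$ Renumber so that the given circuit is $u_1,\dots,u_n$. Then $\sum_{i=1}^n\xi_iu_i=0$ with nonzero $\xi_i\in K^Q$. By (b), the matrix $(\partial^ju_i)_{j<Q,\,i\le n}$ has rank $n-1$ and annihilates $(\xi_i)$. Let $j_1<\dots<j_{n-1}$ be the indices of its rows that are not in the span of the preceding rows. Each $j_a$ is an order of the whole family. By \eqref{4.1},
\[
J:=j_1+\dots+j_{n-1}\le N^2P_l.
\]
Let $W_1,\dots,W_n$ be the signed maximal minors of the $(n-1)\times n$ matrix $(\partial^{j_a}u_i/u_i)$. Both $(W_i)$ and $(\xi_iu_i)$ span the kernel of this matrix. Hence the $W_i$ are nonzero and
\begin{equation}\label{4.2}
\frac{\xi_iu_i}{\xi_{i'}u_{i'}}=\frac{W_i}{W_{i'}}.
\end{equation}

\medskip
$3^\circ$ Let $\pi$ be a local parameter at a place $\mathfrak p$, and let $W_i^\pi$ be the minors formed with $\partial_\pi$. Every row of index less than $j_a$ lies in the span of the rows $j_1,\dots,j_{a-1}$. It follows from (a) that $W_i=(d\pi/d\tau)^JW_i^\pi$.

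Put $\epsilon_{\mathfrak p}=1$ for $\mathfrak p\in S$ and $\epsilon_{\mathfrak p}=0$ otherwise. Since $\ord_{\mathfrak p}(\partial_\pi^ju_i/u_i)\ge-j\epsilon_{\mathfrak p}$, we have
\[
\ord_{\mathfrak p}W_i\ge-J\bigl(\ord_{\mathfrak p}(d\tau)+\epsilon_{\mathfrak p}\bigr).
\]
Summing over all places gives
\[
\deg\frac{W_i}{W_{i'}}=-\sum_{\mathfrak p}\min\{\ord_{\mathfrak p}W_i,\ord_{\mathfrak p}W_{i'}\}\le J\chi.
\]
So $|\ord_{\mathfrak p}(W_i/W_{i'})|\le\chi N^2P_l$ for every $\mathfrak p$. Since $\ord_{\mathfrak p}\xi_i\equiv0\pmod Q$ for all $i$, the lemma follows from \eqref{4.2}.
\end{proof}

\subsection{Proof of (i)}\

\medskip
Let $K=k(x,y)$ be the function field of $C$, and let $S$ be the set of zeros and poles of $x$ and $y$. Both functions have degree $m$. Thus $|S|\le4m$ and $g\le(m-1)^2$, which gives $\chi\le2m^2$.

By the hypothesis on $C$, the divisors of $x$ and $y$ are linearly independent. So there are places $\mathfrak p,\mathfrak q$ such that
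\[
\delta:=\ord_{\mathfrak p}x\,\ord_{\mathfrak q}y-\ord_{\mathfrak q}x\,\ord_{\mathfrak p}y>0.
\]
These four orders are at most $m$ in absolute value, so $\delta\le2m^2$. For all integers $a,b$,
\begin{equation}\label{4.3}
\delta a=\ord_{\mathfrak p}(x^ay^b)\,\ord_{\mathfrak q}y-\ord_{\mathfrak q}(x^ay^b)\,\ord_{\mathfrak p}y.
\end{equation}

In $K$ we have the relation
\begin{equation}\label{4.4}
A(x)B(y)-B(x)A(y)=0.
\end{equation}
Consider the family of monomials $x^ay^b$ in which one of $a,b$ is an exponent of $A$ and the other is an exponent of $B$. It consists of $N\le2t^2$ $S$-units. Let $P_1,\dots,P_\rho$ be given by Lemma~\ref{L4.1} for this family.

\medskip
$1^\circ$ We construct the partition. For each $Q$, join $a,a'\in E$ by an edge if some $Q$-circuit contains monomials $x^ay^b$ and $x^{a'}y^{b'}$. Call the connected components of this graph the {\em $Q$-classes}. For a $Q$-class $I$, let $V_I$ be the $K^Q$-span of the members $x^ay^b$ of the family with $a\in I$.

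The sum of the spaces $V_I$ is direct. Otherwise, choosing a basis of each $V_I$ from the family, we would find a $Q$-circuit that involves two classes. Consequently, every $k$-linear relation among the monomials splits into one relation for each $Q$-class. This has two consequences.

First, the relation of an $\infty$-circuit cannot split, by minimality. So every $\infty$-class is contained in a $Q$-class.

Second, \eqref{4.4} splits into the relations $A_I(x)B(y)-B_I(x)A(y)=0$, where $I$ runs through the $\infty$-classes. Thus
\[
A_I(x)=B_I(x)T(y)=B_I(x)T(x).
\]
Since $A_I$ and $B_I$ are not both zero, $T=A_I/B_I$. We take the $\infty$-classes as our partition of $E$.

\medskip
$2^\circ$ We bound the differences. Let $a,a'$ lie in one $\infty$-class, and let $P_l<Q\le P_{l+1}$. By $1^\circ$, $a$ and $a'$ are joined by a path of fewer than $2t$ edges in the graph for $Q$. For each edge $\{a_1,a_2\}$, Lemma~\ref{L4.1} and \eqref{4.3} show that $\delta(a_1-a_2)$ is congruent modulo $Q$ to an integer of absolute value at most
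\[
2m\chi N^2P_l\le16m^3t^4P_l.
\]
Put $L=32m^3t^5$. Adding along the path, we obtain
\begin{equation}\label{4.5}
\delta(a-a')\equiv\nu\pmod Q\qquad\text{for some integer $\nu$ with }|\nu|\le LP_l.
\end{equation}

For $0\le l\le\rho$, let $\nu_l$ be such an integer for $Q=P_{l+1}$. Then $\nu_0=0$ and $\nu_\rho=\delta(a-a')$. For $1\le l\le\rho$, both $\nu_{l-1}$ and $\nu_l$ are congruent to $\delta(a-a')$ modulo $P_l$. Hence $\nu_l-\nu_{l-1}=c_lP_l$, where $c_l\in\mathbb Z$ and $|c_l|\le2L$. Summing over $l$ proves (i).

\subsection{Proof of (ii)}\

\medskip
Suppose that $D>2L$. Then
\begin{equation}\label{4.6}
2L+\delta D<(2m^2+1)D<p.
\end{equation}
Fix a part $I$ and an element $a_0\in I$. We use \eqref{4.5} with $Q=p$, for which $P_l\le1$. It allows us to write
\[
\x^{-\delta a_0}A_I(\x^\delta)=\sum_j\x^{pj}A^{(j)},\qquad
\x^{-\delta a_0}B_I(\x^\delta)=\sum_j\x^{pj}B^{(j)},
\]
where $A^{(j)}$ and $B^{(j)}$ are Laurent polynomials with exponents in $[-L,L]$. Write $T=A^*/B^*$ with polynomials $A^*,B^*$ of degree at most $D$. Since $T=A_I/B_I$,
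\[
\sum_j\x^{pj}\bigl[A^{(j)}B^*(\x^\delta)-B^{(j)}A^*(\x^\delta)\bigr]=0.
\]
The $j$th summand has exponents in $[pj-L,\,pj+L+\delta D]$. By \eqref{4.6} these intervals are disjoint, so each summand is zero. Choose $j$ with $B^{(j)}\ne0$. Then $T(\x^\delta)=A^{(j)}/B^{(j)}$, whence $\delta D\le2L$. This is a contradiction.

\subsection{Proof of (iii)}\

\medskip
When $A$ and $B$ are coprime, \eqref{4.4} can be replaced by two shorter relations. Put $w=A(x)/A(y)$, so that
\begin{equation}\label{4.7}
A(x)=wA(y),\qquad B(x)=wB(y).
\end{equation}
At a place outside $S$, the functions $A(x),B(x)$ are regular and do not both vanish. The same is true of $A(y),B(y)$. Hence $w$ is an $S$-unit, and each equation in \eqref{4.7} is a relation among at most $2t$ $S$-units of the forms $x^a$ and $wy^b$.

Since $D<p$, $T$ is separable. As $T'(x)\,dx=T'(y)\,dy$ and $K=k(x,y)$, it follows that $dx\ne0$. Therefore $1,x,\dots,x^D$ are linearly independent over $K^p$.

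Both $0$ and $D$ belong to $E$. For $a\in\{0,D\}$, the unit $x^a$ occurs in one of the relations \eqref{4.7}, so it belongs to a $p$-circuit among the units of that relation. By the previous paragraph, this circuit also contains some $wy^{b_a}$. Apply Lemma~\ref{L4.1} with $Q=p$ and $N\le2t$. At every place, the order of $x^a/(wy^{b_a})$ is congruent modulo $p$ to an integer of absolute value at most $8m^2t^2$.

The quotient of the two functions obtained for $a=D$ and $a=0$ is $x^Dy^{b_0-b_D}$. By \eqref{4.3},
\[
\delta D\equiv\nu\pmod p,\qquad|\nu|\le32m^3t^2.
\]
If $D>32m^3t^2$, then $0<\delta D-\nu<(\delta+1)D<p$, which is impossible. This completes the proof of Theorem~C.

\section{Examples and Complements}

\subsection{The bounds}\

\medskip
The following PPs are instances of the R\'edei construction in \cite{Zie}. Let $q$ be odd, and let $n\ge1$ satisfy $\gcd(n,q(q-1))=1$. Put
\[
f_n=(\x+\x^q)^n+(\x-\x^q)^n.
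\]
The field $\F_{q^2}$ is the direct sum of $\F_q$ and $\{v:v^q=-v\}$, and the $n$th power map permutes each summand. So $f_n$ is a PP of $\F_{q^2}$. With $r=s=n$ we have
\[
\frac{1+R}{1-R}=\Bigl(\frac{1+\x}{1-\x}\Bigr)^n.
\]
Thus $f_n$ is reduced and $R$ is tame. Since $R'(0)=n\ne0$, we have $e=1$ and $D=n$.

For $n=2t-1<p$, the polynomial $f_n$ has $t$ terms. Hence the bounds in Theorem~A cannot be lowered below $2t-1$.

For $n=p+2$, we obtain the trinomial
\[
\tfrac12f_{p+2}=\x^{p+2}+\x^{2q+p}+2\x^{(p+1)q+1}.
\]
If $p\equiv2\pmod3$, it is a PP of $\F_{q^2}$ for $q=p^\ell$ and every prime $\ell>p+2$. So the hypothesis $p>1200D$ in Theorem~A cannot be weakened to $p\ge D-2$, and the powers of $p$ in Theorem~B are needed.

\subsection{The tameness hypothesis}\

\medskip
Tameness can often be read off from the exponents. Suppose that $p\ge2t$ and that distinct elements of $E=\{j_i,\,s-j_i:1\le i\le t\}$ are incongruent modulo $p$. By a Vandermonde determinant, a nonzero Laurent polynomial with exponents in $E$ has no nonzero root of multiplicity $2t$ or more. So the ramification indices of $R$ away from $0$ and $\infty$ are less than $p$. The indices at $0$ and $\infty$ are differences of distinct elements of $E$. Hence $R$ and $R_0$ are tame.

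Moreover, tameness entered the proof of Theorem~B only through Lemma~\ref{L3.1}. The conclusion of that lemma also holds in the following cases, with or without wild ramification.
\begin{itemize}
\item $\deg\varphi\le50$. Each nondiagonal component has a distinct conjugate, so $2m\le\deg\varphi-1$.
\item Up to degree-one changes of variable, $\varphi$ is an additive polynomial or a Dickson polynomial. Then $m\le2$.
\item The Galois closure of $\varphi$ has genus one. Then $H$ embeds in the automorphism group of an elliptic curve \cite{Fan2}, so $m\le24$.
\end{itemize}
Theorem~B therefore remains true whenever the function $\psi$ of Subsection~\ref{s3.2} has an indecomposable right factor of one of these kinds.

\section{A Final Remark}

Theorem~A reduces the determination of the PPs of Niho type with $t$ terms, in large characteristic, to that of exceptional functions of bounded degree. Our constants are too large for an enumeration, and we have not listed the patterns that survive. We also make no claim when $q\le4D^4$.

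Two questions remain. The largest height in Corollary~\ref{C2.1} lies between $2t-1$ and $10^6t^2$; is it linear in $t$? And does Theorem~B hold with no hypothesis on the ramification? The only case left open is that in which every indecomposable right factor $\varphi$ of $\psi$ is wildly ramified and every nondiagonal component of $\varphi(x)=\varphi(y)$ has degree greater than $24$ in each variable.

\begin{thebibliography}{99}

\bibitem{BX} T. Bai and Y. Xia, {\it A new class of permutation trinomials constructed from Niho exponents}, arXiv:1707.00549.

\bibitem{BM} W. D. Brownawell and D. W. Masser, {\it Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. {\bf 100} (1986), 427--434.

\bibitem{DM} H. Derksen and D. Masser, {\it Linear equations over multiplicative groups, recurrences, and mixing I}, Proc. London Math. Soc. {\bf 104} (2012), 1045--1083.

\bibitem{DZ1} Z. Ding and M. E. Zieve, {\it Low-degree permutation rational functions over finite fields}, Acta Arith. {\bf 202} (2022), 253--280.

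\bibitem{DZ2} Z. Ding and M. E. Zieve, {\it Determination of a class of permutation quadrinomials}, arXiv:2203.04216.

\bibitem{Fan1} X. Fan, {\it A complete classification of permutation binomials of the form $X^r(X^{q-1}+a)$ over finite fields}, arXiv:2609.20354.

\bibitem{Fan2} X. Fan, {\it Rational functions with genus-one Galois closure over finite fields: structure, exceptionality, and arithmetic classification}, arXiv:2608.24744.

\bibitem{FZ} C. Fuchs and U. Zannier, {\it Composite rational functions expressible with few terms}, J. Eur. Math. Soc. {\bf 14} (2012), 175--208.

\bibitem{GV} A. Garcia and J. F. Voloch, {\it Wronskians and linear independence in fields of prime characteristic}, Manuscripta Math. {\bf 59} (1987), 457--469.

\bibitem{SGA} A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{GM} A. Grothendieck and J. P. Murre, {\it The Tame Fundamental Group of a Formal Neighbourhood of a Divisor with Normal Crossings on a Scheme}, Lecture Notes in Math. 208, Springer, 1971.

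\bibitem{GMS} R. M. Guralnick, P. M\"uller and J. Saxl, {\it The rational function analogue of a question of Schur and exceptionality of permutation representations}, Mem. Amer. Math. Soc. {\bf 162} (2003), no.~773; arXiv:math/0201069.

\bibitem{GTZ} R. M. Guralnick, T. J. Tucker and M. E. Zieve, {\it Exceptional covers and bijections on rational points}, Int. Math. Res. Not. (2007); arXiv:math/0511276.

\bibitem{Hou1} X. Hou, {\it Determination of a type of permutation trinomials over finite fields}, arXiv:1309.3530.

\bibitem{Hou2} X. Hou, {\it Determination of a type of permutation trinomials over finite fields, II}, Finite Fields Appl. {\bf 35} (2015), 16--35.

\bibitem{HL} X. Hou and V. Pallozzi Lavorante, {\it New results on permutation binomials of finite fields}, Finite Fields Appl. {\bf 88} (2023).

\bibitem{HW} L.-C. Hsia and J. T.-Y. Wang, {\it The ABC theorem for higher-dimensional function fields}, Trans. Amer. Math. Soc. {\bf 356} (2004), 2871--2887.

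\bibitem{LH} N. Li and T. Helleseth, {\it New permutation trinomials from Niho exponents over finite fields with even characteristic}, arXiv:1606.03768.

\bibitem{NPYY} J. Ni, X. Pang, J. Yu and P. Yuan, {\it Permutation binomials of the form $X^r(X^{q-1}+a)$ over finite fields}, arXiv:2609.28595.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, {\it Weierstrass points and curves over finite fields}, Proc. London Math. Soc. {\bf 52} (1986), 1--19.

\bibitem{TF} Z. Tang and X. Fan, {\it A complete classification of permutation binomials of the form $X^r(X^{2(q-1)}+a)$ over finite fields}, arXiv:2611.14162.

\bibitem{Vol} J. F. Voloch, {\it Diagonal equations over function fields}, Bol. Soc. Brasil. Mat. {\bf 16} (1985), 29--39.

\bibitem{Woo} B. M. Woody, {\it A complete classification of a reciprocal degree-five quadrinomial family over $\F_{q^2}$}, arXiv:2607.01267.

\bibitem{Zan} U. Zannier, {\it On the number of terms of a composite polynomial}, Acta Arith. {\bf 127} (2007), 157--167.

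\bibitem{Zie} M. E. Zieve, {\it Permutation polynomials on $\F_q$ induced from R\'edei function bijections on subgroups of $\F_q^*$}, arXiv:1310.0776.

\end{thebibliography}

\end{document}
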